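\documentclass[reqno]{amsart}

\usepackage{enumerate,amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mc}{\mathcal}
\newcommand{\ep}{\varepsilon}
\newcommand{\zb}{{\bar z}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Res}{Res}

\begin{document}
\title[Non-minimising critical points of the spinorial energy]{Non-minimising critical points of the spinorial energy functional on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the spinorial energy functional of Ammann, Wei{\ss} and Witt has non-flat critical points of arbitrarily large energy on every closed spin surface of positive genus, with the possible exception of the non-bounding spin structures in genus two. On the torus this answers a question of these authors. In genus two it produces critical points although the infimum is not attained.
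\end{abstract}

\maketitle

\section{Introduction}
Let $(M_\gamma,\sigma)$ be a closed connected surface of genus $\gamma$ with a spin structure, and let $\mc N$ be the space of pairs $(g,\varphi)$ consisting of a Riemannian metric and a $g$-spinor of length one. The {\em spinorial energy functional}
\[
\mc E:\mc N\to\R,\qquad \mc E(g,\varphi)=\tfrac12\int_{M_\gamma}|\nabla^g\varphi|^2\,dv^g,
\]
was introduced, in arbitrary dimension, by Ammann, Wei{\ss} and Witt \cite{aww1}. From dimension three on, its only critical points are parallel spinors. For surfaces the same authors proved in \cite{aww2} that $\inf\mc E=\pi|\gamma-1|$ and that every critical point on the sphere is an absolute minimiser. For $\gamma\geq1$ the absolute minimisers are the harmonic unit spinors, and these do not exist if $\gamma=2$. The only non-minimising critical points constructed in \cite{aww2} live on flat tori. They are classified there, and it is left open whether every critical point on the torus is flat \cite[Section 5.3]{aww2}. The later work on surfaces which we know of concerns the gradient flow \cite{sch}. To our knowledge, no non-minimising critical point has been constructed for any $\gamma\geq2$, and no critical point at all for $\gamma=2$.

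\medskip

In this article we prove that {\em $\mc E$ has critical points of arbitrarily large energy, with non-flat metric}, in each of the cases
\[
\begin{array}{ll}
\gamma=1,&\quad\sigma\text{ arbitrary},\\
\gamma=2,&\quad\sigma\text{ bounding},\\
\gamma\geq3,&\quad\sigma\text{ arbitrary}
\end{array}
\]
(Theorem~\ref{main}). Since the statement is false on the sphere, this decides the existence of non-minimising critical points for all spin surfaces but one. We have not been able to treat the non-bounding spin structures in genus two.

The proof starts by rewriting the Euler--Lagrange equation as a cubic first order system, together with the vanishing of a holomorphic quadratic differential (Proposition~\ref{EL}). On the torus an ordinary differential equation then yields explicit non-flat solutions (Theorem~\ref{torus}). The main work is in genus two (Theorem~\ref{genus2}). There we join a long chain of round spheres by small necks and connect its two ends by two further necks. The position of these two necks is governed by an explicit function on the sphere, which turns out to have a saddle point. Higher genus follows by passing to coverings.

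The first order system is an ungauged case of the bosonic chiral Gross--Neveu models by which Bykov describes sigma models with complex homogeneous targets \cite{byk}. Gluing chains of spheres subject to balancing conditions is a method of Schoen \cite{schoen} and Kapouleas \cite{kap}. Solutions of Delaunay type for a different nonlinear Dirac equation, with fixed conformal class, were studied in \cite{msx}. No results from these papers are used below.

\bigskip

\paragraph{\bf General conventions.}
We write $z=x+iy$ for a holomorphic coordinate, denote partial derivatives by subscripts, and omit $dx\,dy$ from integrals. The dot is the complex {\em bilinear} product on $\C^2$, and
\[
J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad \sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\]
For any function $H$ on a circle $|\zeta|=r$ we put $\Res H=\frac1{2\pi i}\oint H\,d\zeta$, and $\langle H\rangle$ is its mean value. If $S$ is the Riemann sphere with some discs removed and $H\,dz$ is a smooth form on $S$, then Stokes' theorem reads $\int_SH_\zb=-\pi\sum\Res H$, the sum being over the boundary circles.

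\section{Spin geometry}
\subsection{Unit spinors as half-forms}
On a Riemann surface a spin structure is a holomorphic square root $\lambda$ of the canonical bundle \cite{at,hi}. For $g=e^{2u}|dz|^2$ the spinor bundle is $\lambda\oplus\bar\lambda$. Conjugating the second component, we regard a spinor $\varphi$ as a section $\psi\,(dz)^{1/2}$ of $\lambda\otimes\C^2$. Then $|\varphi|^2=e^{-u}|\psi|^2$ and $|D_g\varphi|^2=4e^{-3u}|\psi_\zb|^2$. The elements of $\mc N$ in the given conformal class are therefore the nowhere vanishing sections $\psi$, with $g=|\psi|^4|dz|^2$. By the Schr\"odinger--Lichnerowicz and Gau{\ss}--Bonnet formul{\ae},
\begin{equation}\label{energy}
\mc E(g,\varphi)=\pi(\gamma-1)+2\int|\psi_\zb|^2/|\psi|^2 .
\end{equation}
Any other conformal class is described by a Beltrami coefficient $\mu$, and its half-forms by $\psi\,(dz+\mu\,d\zb)^{1/2}$. Thus $(\mu,\psi)$ is a chart for $\mc N$. Passing to a local solution of $w_\zb=\mu w_z$ as coordinate shows that in this chart the integral in \eqref{energy} becomes
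\begin{equation}\label{beltrami}
\int\frac{|\psi_\zb-\mu\psi_z-\frac12\mu_z\psi|^2}{(1-|\mu|^2)|\psi|^2}.
\end{equation}

\subsection{Spin structures on coverings}
The orientation-preserving diffeomorphisms of $M_\gamma$ act transitively on the bounding and on the non-bounding spin structures, which represent the two elements of the spin bordism group $\Z_2$. On a flat torus the non-bounding structure is the one with periodic spinors. See \cite{at} and \cite[Sections 2.3 and 5.1]{aww2}.

\begin{lemma}\label{cover}
Let $\sigma$ be a bounding spin structure on $M_2$ and $\gamma\geq3$. There are unbranched coverings $M_\gamma\to M_2$ under which $\sigma$ pulls back to a bounding, respectively a non-bounding, spin structure.
\end{lemma}
\begin{proof}
Write $(M_2,\sigma)$ as the connected sum of two non-bounding tori. Choose a connected covering of degree $\gamma-1$ of the first torus, and a covering of the same degree of the second torus with $k\in\{1,2\}$ components. All $1+k$ components are non-bounding tori. Joining the sheets by $\gamma-1$ tubes gives a connected covering of $M_2$ of genus $\gamma$, whose spin bordism class is $1+k$ modulo $2$.
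\end{proof}

\section{Critical points}
\subsection{The Euler--Lagrange equation}
For sections $\Psi=(\psi,\chi)$ and $\Psi'=(\psi',\chi')$ of $\lambda\otimes(\C^2\oplus\C^2)$ we define
\begin{gather*}
\Omega(\Psi,\Psi')=\chi\cdot\psi'-\chi'\cdot\psi,\qquad P(\Psi)=|\psi|^2|\chi|^2,\qquad N(\Psi)=(|\psi|^2\bar\chi,-|\chi|^2\bar\psi),\\
F(\Psi)=\Psi_\zb-N(\Psi),\qquad b=\chi\cdot\psi,\qquad T=\tfrac12\Omega(\Psi,\Psi_z).
\end{gather*}
These expressions are conformally covariant. In particular $b\,dz$ is a $1$-form and $T\,dz^2$ is a quadratic differential. Let $L_\Psi=\partial_\zb-N'(\Psi)$ be the linearisation of $F$. Here, and for $P$, primes denote real derivatives. One checks that
\begin{equation}\label{gradient}
\Re\Omega(v,N(\Psi))=\tfrac12P'(\Psi)v,\qquad\Omega(\Psi,N(\Psi))=2P(\Psi).
\end{equation}

\begin{proposition}\label{EL}
Let $\psi$ be nowhere vanishing. The corresponding pair $(g,\varphi)$ is a critical point of $\mc E$ if and only if there is a $\chi$ such that $\Psi=(\psi,\chi)$ satisfies $F(\Psi)=0$ and $T=0$. In this case $\mc E(g,\varphi)=\pi(\gamma-1)+2\int P(\Psi)$.
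\end{proposition}
\begin{proof}
The first half of $F(\Psi)=0$ says that $\bar\chi=\psi_\zb/|\psi|^2$. With this $\chi$, the derivative of \eqref{beltrami} at $\mu=0$ is
\[
2\Re\int\chi\cdot\bigl(\dot\psi_\zb-\dot\mu\psi_z-\tfrac12\dot\mu_z\psi\bigr)-|\chi|^2\bar\psi\cdot\dot\psi
=-2\Re\int(\chi_\zb+|\chi|^2\bar\psi)\cdot\dot\psi+\dot\mu T.\qedhere
\]
\end{proof}

\subsection{Symmetries and conservation laws}
A {\em symmetry} is a complex linear automorphism of $\C^2\oplus\C^2$ preserving $\Omega$ and $P$. By \eqref{gradient} it commutes with $F$. Put
\[
I(\psi,\chi)=(\psi,-\chi),\qquad J(\psi,\chi)=(J\psi,J\chi),\qquad\delta(\psi,\chi)=(\chi,-\psi).
\]
Then $J$, $\delta$ and $e^{\kappa I}$, $\kappa\in\C$, are symmetries. We have $J^2=\delta^2=-1$, $JI=IJ$ and $\delta I=-I\delta$. Pulling back by $z\mapsto-z$ and applying the symmetry $(-i\sigma_3,i\sigma_3)$ gives the involution
\[
(\iota\Psi)(z)=(\sigma_3\psi(-z),-\sigma_3\chi(-z)).
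\]
We call $\Psi$ {\em even} if $\iota\Psi=\Psi$, and use the same word for the induced action on the target of $F$. For even $\Psi$ the function $b$ is odd and the function $T$ is even.

\begin{lemma}\label{noether}
Let $X$ be holomorphic and $\mc L_X\Psi=X\Psi_z+\bar X\Psi_\zb+\frac12X_z\Psi$. For all $\Psi,u,v$,
\begin{align}
\Omega(I\Psi,F(\Psi))&=-b_\zb,\label{cons.b}\\
\Re\Omega(\mc L_X\Psi,F(\Psi))&=\Re\bigl(\tfrac12(X\Omega(\Psi,F(\Psi)))_z-(XT)_\zb\bigr),\label{cons.T}\\
\Re\Omega(u,L_\Psi v)-\Re\Omega(v,L_\Psi u)&=\Re\Omega(u,v)_\zb.\label{green}
\end{align}
In particular, $b$ and $T$ are holomorphic where $F(\Psi)=0$.
\end{lemma}
\begin{proof}
The first identity is immediate, and the third follows from \eqref{gradient} and the symmetry of $P''$. For the second, subtract $\frac12P'(\Psi)\mc L_X\Psi=\Re(XP)_z$ from the real part of
\[
\Omega(\mc L_X\Psi,\Psi_\zb)=\tfrac12(X\Omega(\Psi,\Psi_\zb))_z-(XT)_\zb.\qedhere
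\]
\end{proof}

\subsection{The round sphere}\label{round}
Let $\rho=(1+|z|^2)^{-1}$ and
\[
U=\rho\,\bigl((1,\zb),(-\zb,1)\bigr),\qquad U^\sharp=\bigl((-z,1),(1,z)\bigr).
\]
Then $U$ is an even solution of $F(U)=0$ on $S^2$, with $\int P(U)=\pi$. At $\infty$ we use the chart $\hat\Psi(\zeta)=\zeta^{-1}J\Psi(-1/\zeta)$, in which $\hat U=U$ and $\hat U^\sharp=\zeta^{-2}U^\sharp$.

Call $(\psi,\chi)$ {\em self-dual} if $\chi=J\psi$ and {\em anti-self-dual} if $\chi=-J\psi$. The map $I$ exchanges the two types, and $\delta=J$ on self-dual vectors. The section $U$ is self-dual and $U^\sharp$ is anti-self-dual. If $a$ is self-dual and $c$ is anti-self-dual, then
\begin{equation}\label{orth}
\Omega(a,c)=0,\qquad P'(a)c=0,\qquad P'(c)a=0.
\end{equation}
The vectors $IU$, $U^\sharp$, $U$, $IU^\sharp$ form a frame, and $N(U)=\rho^2IU^\sharp$. For complex valued functions $f,k,s,t$ one computes
\begin{equation}\label{linearised}
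\begin{split}
&L_U(fIU+kU^\sharp+sU+tIU^\sharp)\\
&\qquad=(f_\zb-\bar k)IU+k_\zb U^\sharp+(s_\zb+\bar t)U+(t_\zb-2\rho^2\bar s)IU^\sharp .
\end{split}
\end{equation}

\begin{lemma}\label{kernel}
The even kernel of $L_U$ on $S^2$ is $\mc K=\{\alpha IU+\mc L_{\beta z}U\mid\alpha,\beta\in\C\}$.
\end{lemma}
\begin{proof}
For an element of the kernel, $k\,dz$ is a holomorphic $1$-form on $S^2$. Hence $k=0$ and $f$ is constant. Further, $t=-\bar s_z$ and $s_{z\zb}=-2\rho^2s$, so $s$ is a first spherical harmonic. In the even case $s$ is an even function, hence $s=\frac\beta2(1-|z|^2)\rho$. This is the $U$-component of $\mc L_{\beta z}U$.
\end{proof}

The elements of $\mc K$ are real analytic. We can therefore fix a real four-dimensional space $\mc Y$ of smooth even sections, supported in $2<|z|<3$, on which $\int\Re\Omega$ pairs non-degenerately with $\mc K$. We write $u\perp\mc Y$ if $u$ pairs to zero with $\mc Y$. As $L_U$ is elliptic and symmetric by \eqref{green}, and $W^{1,4/3}\subset L^4$, we have
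\begin{equation}\label{sphere.est}
\|u\|_{L^4(S^2)}+|y|\leq C\|L_Uu-y\|_{L^{4/3}(S^2)}
\end{equation}
for even $u\perp\mc Y$ and $y\in\mc Y$. Both norms are conformally invariant.

\section{Critical points on the torus}
\begin{theorem}\label{torus}
For each spin structure on the torus, $\mc E$ has critical points of arbitrarily large energy whose Gau{\ss} curvature is not constant.
\end{theorem}
\begin{proof}
Let $f_1(y)$, $f_2(y)$ solve
\[
f_1'=-\tfrac12f_1-2i\varrho f_2,\qquad f_2'=\tfrac12f_2-2i\varrho f_1,\qquad\varrho=|f_1|^2+|f_2|^2,
\]
and put $\psi=(e^{ix/2}f_1,e^{-ix/2}f_2)$, $\chi=(e^{-ix/2}\bar f_2,e^{ix/2}\bar f_1)$. Substitution shows that $F(\Psi)=0$ and
\[
b=2\Re(\bar f_1f_2),\qquad T=\Im(\bar f_1f_2)-\varrho^2.
\]
These functions are holomorphic and independent of $x$, hence constant. For any $b\in(0,\frac14)$ we can choose initial values with $|f_1|=|f_2|$ and $2\bar f_1f_2=b+2i\varrho^2$, since $\varrho^2=b^2+4\varrho^4$ has positive roots. Then $T=0$. From $\varrho'=|f_2|^2-|f_1|^2$ we get
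\[
\varrho'^2=\varrho^2-b^2-4\varrho^4,\qquad\varrho''=\varrho-8\varrho^3.
\]
Thus $\varrho$ is positive, non-constant and periodic, say of minimal period $l$. The metric $g=\varrho^2|dz|^2$ has the non-constant curvature $4-b^2/\varrho^4$.

The functions $|f_j|$ and $\bar f_1f_2$ are $l$-periodic, and $(\arg f_j)'=-b\varrho/|f_j|^2$. Averaging over $j$, we find $f_j(y+l)=e^{-i\Theta}f_j(y)$ with
\[
\Theta=\int_0^l\frac{2b\varrho^2\,dy}{b^2+4\varrho^4}=\int_0^{\arccos4b}\sqrt{\frac{\cos t}{\cos t-4b}}\,dt=2\int_0^{\pi/2}\sqrt{\frac{\cos t}{1+\cos t}}\,d\theta.
\]
Here we substituted first $2\varrho^2=b\tan(\frac\pi4+\frac t2)$ and then $\cos t=1-(1-4b)\sin^2\theta$. The last integral increases continuously from $\pi/2$ to $\pi/\sqrt2$ as $b$ runs from $0$ to $\frac14$. Choose $b$ with $\Theta\in\pi\mathbb Q$, and any $k\geq1$ with $k\Theta\in2\pi\Z$. Then $\Psi$ is periodic under $z\mapsto z+ikl$ and antiperiodic under $z\mapsto z+2\pi$. It descends to $\C/(2\pi\Z+ikl\Z)$ with a bounding spin structure, and to $\C/(4\pi\Z+ikl\Z)$ with the non-bounding one. By Proposition~\ref{EL} we obtain critical points, and their energy is a positive multiple of $k$.
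\end{proof}

\section{Critical points in genus two}
\begin{theorem}\label{genus2}
Let $\sigma$ be a bounding spin structure on $M_2$. For every sufficiently large even $n$ there is a critical point of $\mc E$ on $(M_2,\sigma)$ of energy $4\pi n(1+o(1))$.
\end{theorem}

The proof occupies this section. We build one half of the surface from $n$ spheres, and obtain the other half by the symmetry $\delta$.

\subsection{The reduced energy}
The following function will determine the position of the two extra necks:
\[
h(p)=2\log(1+|p|^2)-\log|1+p^2|-3\log|p|-\frac{3+|p|^2}2\,\Re\frac{1-\bar p/p}{1+\bar p^2}.
\]

\begin{lemma}\label{saddle}
The function $h$ has a non-degenerate critical point $p_*$ with $0<|p_*|<1$.
\end{lemma}
\begin{proof}
On the open first quadrant of the unit disc, $t=|p|^2$ and $k=|1+p^2|^2$ are coordinates with range $0<t<1$, $(1-t)^2<k<(1+t)^2$. The real part occurring in $h$ equals $(1-t)((1+t)^2-k)/(2tk)$. Put $k_0(t)=(3+t)(1-t)(1+t)^2/(2t)$ and $k=k_0(t)e^v$. Then, up to a constant, $h=h_0(t)-\frac12(v+e^{-v})$ with
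\[
h_0(t)=\log\frac{1+t}t-\frac12\log\bigl((3+t)(1-t)\bigr)+\frac3{4t}-\frac t4 .
\]
Each non-constant term of
\[
h_0'(t)=-\frac1{t(1+t)}+\frac{1+t}{(3+t)(1-t)}-\frac3{4t^2}-\frac14
\]
has positive derivative. Moreover $h_0'(\frac23)<0$, and $h_0'\to+\infty$ as $t\to1$. So $h_0'$ has a simple zero $t_*\in(\frac23,1)$. On this interval $(1-t)^2<k_0(t)<(1+t)^2$, the second inequality being $t^2+4t>3$. Hence $t=t_*$, $v=0$ is the required point.
\end{proof}

Fix a closed disc $\mc D$ about $p_*$ in $\{0<|p|<1\}$, so small that $p\mapsto p-(\operatorname{Hess}_{p_*}h)^{-1}\operatorname{grad}h(p)$ maps $\mc D$ into its interior.

\subsection{Spheres and necks}\label{necks}
For large even $n$ define a small number $\ep$ by
\[
(8n-2)\,\ep\Lambda=\pi,\qquad\Lambda=\log(1/\ep).
\]
Our {\em parameters} are $p\in\mc D$ and complex numbers $\tau_e'$, $\kappa_e'$, $e\in\{1,\dots,n,*\}$, of modulus at most $K\ep$. The constant $K$ is chosen later. All estimates hold for $n\geq n_0(K)$, with constants independent of $n$, $K$ and the parameters. Define $q$ by
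\begin{equation}\label{defq}
(8n-2)\Lambda\bar q+2\sum_{j<n}\kappa'_j+\kappa'_n-\kappa'_*=-\pi i,\qquad\text{so that}\quad q=i\ep(1+o(1)).
\end{equation}

Take $n$ Riemann spheres with coordinates $z_1,\dots,z_n$. On the first we mark the punctures $\xi=0,p,-p$ and give them the {\em charges} $q_\xi=-2q,q,q$. On each of the others we mark $\xi=0,\infty$, with charges $-2q,2q$. On every sphere let $V=U+w$, where, summing over its finite punctures,
\begin{gather*}
w=fIU+\tfrac12BU^\sharp,\qquad B=\sum_\xi\frac{q_\xi}{z-\xi},\qquad f=\sum_\xi\Bigl(\bar q_\xi\log|z-\xi|+\frac{d_\xi}{z-\xi}\Bigr),\\
d_\xi=q_\xi\,\frac{(\xi-\bar\xi)(1+|\xi|^2)}{2(1+\bar\xi^2)}.
\end{gather*}
The section $w$ is even, anti-self-dual and smooth off the punctures, and $L_Uw=0$ by \eqref{linearised}. Near a finite puncture we use $\zeta=z-\xi$. At the puncture $\infty$ we use the chart of Section~\ref{round}, in which $V$ looks as it does at $0$, with the opposite charge. In these charts
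\begin{equation}\label{expansion}
V=a+\frac c\zeta+\bar q_\xi\log|\zeta|\,Ia+O(\ep+|\zeta|),
\end{equation}
and the error estimate is stable under $\zeta\partial_\zeta$ and $\bar\zeta\partial_{\bar\zeta}$. Here $a=(a_\psi,a_\chi)$ is the value of $U$ at $\xi$, and the choice of $d_\xi$ gives
\begin{equation}\label{pole}
c=d_\xi Ia+\tfrac12q_\xi U^\sharp(\xi)=\frac{q_\xi}{2m}IJa,\qquad m=a_\psi\cdot a_\psi=\frac{1+\bar\xi^2}{(1+|\xi|^2)^2}.
\end{equation}

Each puncture has a {\em partner}. For $j<n$, the point $0$ of the $j$-th sphere and the point $\infty$ of the next one are partners, and for these we put $\mc J=J$. The points $\pm p$ of the first sphere and the point $0$ of the last are their own partners, and for these we put $\mc J=\delta$. At each puncture we impose the {\em neck relation}
\begin{equation}\label{relation}
\Psi(\zeta)=\frac\tau\zeta\,e^{\kappa I}\mc J\,\tilde\Psi(-\tau^2/\zeta),\qquad\tau=(1+\tau')\frac{q_\xi}{2im},\qquad\kappa=\frac{i\pi}2-2\Lambda\bar q_\xi+\kappa',
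\end{equation}
where a tilde refers to the chart at the partner. We take $(\tau',\kappa')=(\tau_j',\kappa_j')$ at the point $0$ of the $j$-th sphere, $(\tau'_j,-\kappa'_j)$ at the point $\infty$ of the next one, and $(\tau'_*,\kappa'_*)$ at $\pm p$. Since $e^{i\pi I}=-1$, the relations at two partners are inverse to each other. They are also compatible with $\iota$. Write $\tau_j,\kappa_j$ and $\tau_*,\kappa_*$ for the values of $\tau,\kappa$ at the points $0$ and at $\pm p$.

Let $S_j$ be the $j$-th sphere with the discs $|\zeta|<|\tau|$ removed. A {\em configuration} $\Psi$ is a family of even sections $\Psi_j$ over $S_j$ which satisfy \eqref{relation} on the boundary circles. We use \eqref{relation} to continue $\Psi_j$ into the discs.

Configurations are sections over a closed surface. Indeed, for $j<n$ the relation says that $\Psi_j(z_j)=\tau_j^{-1}e^{\kappa_jI}\Psi_{j+1}(z_j/\tau_j^2)$. Put $\theta_1=-\kappa_*/2$ and $\theta_{j+1}=\theta_j+\kappa_j$. With $z_j=\tau_j^2z_{j+1}$, the sections $e^{\theta_jI}\Psi_j$ fit together to a section $\Psi$ over a domain $\Pi$, which is the $z_1$-sphere with three discs about $0,\pm p$ removed. By \eqref{defq},
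\[
2\theta_n+\kappa_n=2\sum_{j<n}\kappa_j+\kappa_n-\kappa_*=(n-2)\pi i\in2\pi i\Z .
\]
Hence $\Psi(\zeta)=(\tau/\zeta)\,\delta\Psi(-\tau^2/\zeta)$ on all three boundary circles of $\Pi$. Glue two copies of $\Pi$ along these circles by $\zeta\mapsto-\tau^2/\zeta$, and glue half-forms by the square root $\tau/\zeta$ of the derivative. This gives a Riemann surface $M$ of genus two with a spin structure $\lambda$. It arises from two spheres by spin surgeries, so $\lambda$ is bounding. Taking $\Psi$ on the first copy and $\delta\Psi$ on the second identifies configurations with those sections of $\lambda\otimes\C^4$ which are invariant under a finite group preserving $\Omega$ and $P$. Regularity of a configuration always refers to $M$.

\subsection{Solutions modulo the kernel}
Put $V^{\rm reg}=V-c/\zeta$ and
\[
E=\frac\tau\zeta\,e^{\kappa I}\mc J\,\tilde V^{\rm reg}(-\tau^2/\zeta)-\frac c\zeta .
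\]
On $S_j$ define $\Psi^0=V+\sum_\xi\eta(|\zeta|)E$, where $\eta$ is a fixed cut-off function with small support which equals $1$ near $0$. In the necks
\begin{equation}\label{inneck}
\Psi^0=V^{\rm reg}(\zeta)+\frac\tau\zeta\,e^{\kappa I}\mc J\,\tilde V^{\rm reg}(-\tau^2/\zeta),
\end{equation}
so $\Psi^0$ is a smooth configuration.

We have $\tau e^{\kappa I}\mc Ja=c+O(\ep^2\Lambda)$ by \eqref{pole}. Together with \eqref{expansion} this gives $E=O(\ep^2\Lambda/|\zeta|)$ and $E_{\bar\zeta}=O(\ep^2/|\zeta|^2)$ on $S_j$. Moreover, $w=O(\ep/|\zeta|)$ is bounded there, so that $F(V)=O(|w|^2)=O(\ep^2/|\zeta|^2)$. Writing $\|\cdot\|_s=\max_j\|\cdot\|_{L^s(S_j)}$, we obtain
\begin{equation}\label{residual}
\|F(\Psi^0)\|_{4/3}=O(\ep^{3/2}),\qquad\|\Psi^0-V\|_4=O(\ep^{3/2}\Lambda).
\end{equation}

\begin{proposition}\label{reduction}
There is a smooth configuration $\Psi=\Psi^0+u$, depending continuously on the parameters, such that
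\[
F(\Psi)=y_j\in\mc Y\quad\text{on }S_j,\qquad\|u\|_4+\max_j|y_j|=O(\ep^{3/2}).
\]
Moreover, $u=O(\ep^{3/2})$ in $C^1$ at a fixed distance from the punctures, and $|u|+|\zeta||\nabla u|=O(\ep)$ on the circles $|\zeta|=|\tau|$.
\end{proposition}
\begin{proof}
Suppose first that $u$ is a $W^{1,4/3}$-configuration with $u\perp\mc Y$ and $L_{\Psi^0}u=v+y_j$ on each $S_j$. Let $\eta_j$ be $1$ on $S_j$, zero where $|\zeta|\leq\ep^{3/2}$, and linear in $\log|\zeta|$ in between. Then $\|d\eta_j\|_{L^2}=O(\Lambda^{-1/2})$. The part of the support of $\eta_j$ outside $S_j$ corresponds to annuli of outer radius $O(\ep^{1/2})$ about the partners, on which $\Psi^0$ is bounded. Hence $\Psi^0-U$ has $L^4$-norm $O(\ep^{1/4})$ on the support of $\eta_j$. Applying \eqref{sphere.est} to $\eta_ju$ and using H\"older's inequality, we get
\[
\|u\|_{L^4(S_j)}+|y_j|\leq C\|v\|_{4/3}+C(\Lambda^{-1/2}+\ep^{1/4})\|u\|_4 .
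\]
Thus $\|u\|_4+\max|y_j|\leq C\|v\|_{4/3}$. The operator $L_{\Psi^0}$ is elliptic and symmetric on $M$, so it has index zero on configurations. We have added as many unknowns $y_j$ as constraints. The estimate therefore shows that the linear problem is uniquely solvable for every $v$.

The remainder $Q(u)=N(\Psi^0+u)-N(\Psi^0)-N'(\Psi^0)u$ satisfies
\[
\|Q(u)-Q(u')\|_{4/3}\leq C(\|u\|_4+\|u'\|_4)\|u-u'\|_4
\]
on the unit ball. By \eqref{residual} and the contraction principle, the equation $L_{\Psi^0}u=Q(u)-F(\Psi^0)+y_j$ has a solution $u\perp\mc Y$ of size $O(\ep^{3/2})$, which is unique in a ball of fixed radius.

Now $u$ solves a linear equation $u_\zb=Au+y_j-F(\Psi^0)$ with $|A|\leq C(|\Psi^0|^2+|u|^2)$. The coefficient is uniformly small in $L^2$ on small discs, so the $L^s$-estimates for $\bar\partial$ and bootstrapping give smoothness and interior bounds. Away from the punctures these are the asserted ones. In the coordinate $\zeta/\tau$ on the annulus $\frac12<|\zeta/\tau|<2$, the function $u$ is $O(\ep)$ in $L^4$, and the inhomogeneous term $\bar\tau F(\Psi^0)$ is $O(\ep)$ in $C^1$. This gives the bound on the circles. For fixed $n$, continuity in the parameters follows from uniqueness and the compactness provided by the interior bounds.
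\end{proof}

For this $\Psi$ and each puncture put $b_\xi=\Res b$ and $T_\xi=\Res(\zeta T)$, computed on the circle $|\zeta|=|\tau|$.

\begin{lemma}\label{periods}
We have $b_\xi=q_\xi(1+\tau'+O(\ep))$ and $T_\xi=-\frac12q_\xi(\kappa'+O(\ep))$.
\end{lemma}
\begin{proof}
Let $\mu=-\Lambda\bar q_\xi$. On the circle, $V^{\rm reg}=e^{\mu I}a+O(\ep)$ by \eqref{expansion}. Also $\mc J\tilde V^{\rm reg}=e^{-\mu I}Ja+O(\ep)$. For $\mc J=J$ this holds because the partner has the opposite charge, and for $\mc J=\delta$ because $\delta I=-I\delta$. By \eqref{inneck} and Proposition~\ref{reduction},
\[
\Psi=e^{\mu I}a+\frac\tau\zeta\,e^{(\kappa-\mu)I}Ja+O(\ep),
\]
and this may be differentiated once with $\zeta\partial_\zeta$. Consequently
\[
b_\xi=2\tau m\sinh(\kappa-2\mu)+O(\ep^2),\qquad T_\xi=-\tau m\cosh(\kappa-2\mu)+O(\ep^2).
\]
Now insert $\kappa-2\mu=i\pi/2+\kappa'$ and $2i\tau m=(1+\tau')q_\xi$.
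\end{proof}

\subsection{The balancing formula}
In this subsection we work on $S_1$, and sums run over $\xi=0,\pm p$. Write $V_p$ to display the dependence of $V$ on $p$, with $q$ held fixed. For $\beta\in\C$ and real $s$ put
\[
V^s(z)=e^{s\beta/2}\,V_{pe^{s\beta}}(e^{s\beta}z).
\]
The poles of $V^s$ stay at $0,\pm p$. Its data there are
\[
a^s=e^{s\beta/2}U(e^{s\beta}\xi),\qquad m^s=a^s_\psi\cdot a^s_\psi,\qquad c^s=\frac{q_\xi}{2m^s}IJa^s.
\]
A dot over a symbol denotes $\partial_s$ at $s=0$. With $\nu_\xi=-\dot m/m$ we define the real linear form
\[
\mc M(\beta)=\int_{S_1}\Re\Omega(\dot V,y_1)+\pi\sum_\xi\Re(\nu_\xi T_\xi).
\]

\begin{proposition}\label{balance}
For $|\beta|=1$ we have $\mc M(\beta)=\pi\ep^2\bigl(dh_p(\beta p)+o(1)\bigr)$.
\end{proposition}
\begin{proof}
We write $\equiv$ for equality up to $O(\ep^3\Lambda^2)$. Let $r=r_\xi$ be the radius of the boundary circle at $\xi$, and set $W^s=a^s+c^s/\zeta$ and $X^s=V^s-W^s$.

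\smallskip
{\em Step 1: integration by parts.}
Let $v=\Psi-V$. Then $\|v\|_{L^4(S_1)}=O(\ep^{3/2}\Lambda)$, while $L_V\dot V=\partial_sF(V^s)$ is $O(\ep^{3/2})$ in $L^{4/3}(S_1)$. Expanding $y_1=F(V+v)$ and using \eqref{green}, we get
\[
\int\Re\Omega(\dot V,y_1)\equiv\int\Re\Omega(\dot V,F(V))-\pi\sum\Re\Res\Omega(\dot V,v).
\]
Let $\mc S(s)=\int_{S_1}\bigl(\Re\Omega(V^s,V^s_\zb)-P(V^s)\bigr)$. By \eqref{gradient} and Stokes' theorem, the first term on the right equals $\frac12\dot{\mc S}+\frac\pi2\sum\Re\Res\Omega(V,\dot V)$.

On the circles, $W$ and $\dot W$ are bounded, and $X$, $\dot X$, $v$ are $O(\ep\Lambda)$. Also $\Res\Omega(W,\dot W)=0$ by \eqref{orth}. Hence
\[
\tfrac12\Res\Omega(V,\dot V)-\Res\Omega(\dot V,v)\equiv\tfrac12\partial_s\Res\Omega(W^s,X^s)-\Res\Omega(\dot W,\Psi-W).
\]
With $G(s)=\mc S(s)+\pi\sum\Re\Res\Omega(W^s,X^s)$ we arrive at
\begin{equation}\label{step1}
\int\Re\Omega(\dot V,y_1)\equiv\tfrac12\dot G-\pi\sum\Re\Res\Omega(\dot W,\Psi-W).
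\end{equation}

\smallskip
{\em Step 2: the boundary terms.}
Fix $\xi$, and let $\Theta$ be the operator on the circle with $\Theta\zeta^k=(k+\frac12)\zeta^k$. The form $\Res\Omega(\,\cdot\,,\Theta\,\cdot\,)$ is symmetric. Put $\tau_0=q_\xi/(2im)$, $\mc J_0=iI\delta$ and $a_1=\dot a+\frac12\nu_\xi a$. Then $a_1$ is self-dual, $(a_1)_\psi\cdot a_\psi=0$, $c=\tau_0\mc J_0a$, and
\[
\dot W=Z-\nu_\xi\Theta W,\qquad Z=a_1+\tau_0\mc J_0a_1/\zeta.
\]

We claim that $\Res\Omega(Z,\Psi-W)\equiv0$. At $\xi=0$ we have $a_1=0$, so let $\xi=\pm p$. By \eqref{orth}, $\Res\Omega(Z,W)=0$. Let $A_0$ and $A_{-1}$ be the Fourier coefficients of $\Psi$ belonging to $\zeta^0$ and $\zeta^{-1}$. Then $A_0=a+O(\ep\Lambda)$, and \eqref{relation} gives
\[
A_{-1}=\tau e^{\kappa I}\delta A_0\equiv\tau_0\mc J_0A_0+\tau'c+(\kappa-\tfrac{i\pi}2)Ic.
\]
As $\mc J_0$ is a symmetry with square $-1$, we have $\Omega(a_1,\mc J_0A_0)+\Omega(\mc J_0a_1,A_0)=0$. Therefore
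\[
\Res\Omega(Z,\Psi)=\Omega(a_1,A_{-1})+\tau_0\Omega(\mc J_0a_1,A_0)\equiv\tau'\Omega(a_1,c)+(\kappa-\tfrac{i\pi}2)\Omega(a_1,Ic).
\]
The first pairing on the right vanishes by \eqref{orth}, and the second is $2i\tau_0(a_1)_\psi\cdot a_\psi=0$. This proves the claim.

On the circle, $\zeta\Psi_z=(\Theta-\frac12)\Psi+\bar\zeta N(\Psi)$. Using \eqref{gradient} and $\Res\Omega(W,\Theta W)=0$ we find
\[
T_\xi=\tfrac12\Res\Omega(\Psi,\Theta\Psi)+r^2\langle P(\Psi)\rangle\equiv-\Res\Omega(\Theta W,\Psi-W)+r^2\langle P(W)\rangle.
\]
So \eqref{step1} becomes
\begin{equation}\label{step2}
\mc M(\beta)\equiv\tfrac12\dot G+\pi\sum\Re(\nu_\xi)\,r^2\langle P(W)\rangle.
\end{equation}

\smallskip
{\em Step 3: expansion of $G$.}
We compute at $s=0$. The same expansions hold for $V^s$ and may be differentiated in $s$, because the poles do not move. From $V_\zb=N(U)+N'(U)w$, \eqref{gradient} and the homogeneity of $P$, the integrand of $\mc S$ is
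\[
P(U)+P'(U)w-P'(w)U-P(w).
\]
By \eqref{orth} this equals $P(U)-P(w)$. Hence
\[
\mc S\equiv\pi-\pi\sum\bigl(r^2P(a)+r^{-2}P(c)\bigr).
\]
Let $\ell=-\bar\xi\rho(\xi)$. At $\xi$ we have $U_z=\ell a$, $U_\zb=N(a)$ and $U^\sharp_z=-Ia-\ell U^\sharp$. Let $B_\xi$ be the value at $\xi$ of $B-q_\xi/\zeta$. Let $f_\xi$ be $\bar q_\xi\log r$ plus the value at $\xi$ of the terms of $f$ which belong to the other punctures. On the circle,
\[
X=R+\zeta\ell a+\bar\zeta N(a)+(\bar\zeta/\zeta)\,d_\xi IN(a)+O(\ep^2\Lambda),
\]
where
\[
R=(f_\xi+d_\xi\ell-\tfrac12q_\xi)Ia+\tfrac12(B_\xi-q_\xi\ell)U^\sharp(\xi).
\]
Thus $\Res\Omega(W,X)\equiv2r^2P(a)+\Omega(c,R)$, and $G\equiv G_0$ with
\[
G_0=\pi+\pi\sum\bigl(r^2P(a)-r^{-2}P(c)+\Re\Omega(c,R)\bigr).
\]
Since $\Omega(IU,U^\sharp)=-2$, the first expression for $c$ in \eqref{pole} gives
\begin{equation}\label{cR}
\Omega(c,R)=q_\xi f_\xi-d_\xi B_\xi+2q_\xi d_\xi\ell-\tfrac12q_\xi^2 .
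\end{equation}
Regard $G_0$ as a function of $s$ and of the three radii. We have $|a_\psi|^2|c_\psi|^2-|\bar a_\psi\cdot c_\psi|^2=|Ja_\psi\cdot c_\psi|^2=\frac14|q_\xi|^2$. Averaging $P(W)$ over the circle therefore yields
\[
2\pi r^2\langle P(W)\rangle=\pi\bigl(2r^2P(a)+2r^{-2}P(c)+|q_\xi|^2\bigr)=r_\xi\,\partial G_0/\partial r_\xi .
\]
Now $\Re\nu_\xi$ is the logarithmic derivative of $|q_\xi/2m^s|$, and $r_\xi=|q_\xi/2m|(1+O(K\ep))$. So \eqref{step2} says that $2\mc M(\beta)$ is, up to $O(\ep^3\Lambda^2)$, the total derivative of $G_0$ along the radii $r_\xi(s)=|q_\xi/2m^s|$.

\smallskip
{\em Step 4: evaluation.}
For these radii $r^2P(a)=r^{-2}P(c)$. By scaling, the value of $G_0$ at $s$ is its value at $s=0$ with $p$ replaced by $pe^{s\beta}$. It remains to compute $\sum\Re\Omega(c,R)$ as a function of $p$, for $r_\xi=|q_\xi/2m|$. Interchanging the two summations shows that the terms $d_{\xi'}/(\xi-\xi')$ in $\sum q_\xi f_\xi$ add up to $-\sum d_\xi B_\xi$. By \eqref{cR}, up to terms independent of $p$,
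\[
\sum\Re\Omega(c,R)=\sum|q_\xi|^2\log r_\xi+\sum_{\xi\neq\xi'}q_\xi\bar q_{\xi'}\log|\xi-\xi'|-2\Re\sum d_\xi(B_\xi-q_\xi\ell).
\]
Again up to constants, the first sum is $2|q|^2\bigl(2\log(1+|p|^2)-\log|1+p^2|\bigr)$ and the second is $-6|q|^2\log|p|$. In the third, $d_0=0$ and the punctures $\pm p$ contribute equally. At $p$ we have $B_\xi=-3q/(2p)$, hence $B_\xi-q\ell=-q(3+|p|^2)/\bigl(2p(1+|p|^2)\bigr)$. The third term is therefore
\[
\Re\Bigl(q^2(3+|p|^2)\frac{1-\bar p/p}{1+\bar p^2}\Bigr).
\]
As $q^2=-\ep^2(1+o(1))$, the total is $2\ep^2(h+o(1))$ in $C^1(\mc D)$, up to a constant. The proposition follows.
\end{proof}

\subsection{Proof of Theorem~\ref{genus2}}
Let $\mathbf m\in\C=\R^2$ be the vector whose Euclidean scalar product with $\beta p$ is $\mc M(\beta)/(\pi\ep^2)$ for all $\beta$. By Proposition~\ref{balance}, $\mathbf m=\operatorname{grad}h(p)+o(1)$. Consider the continuous map
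\[
\tau_e'\mapsto\tau_e'+1-\frac{b_\xi}{q_\xi},\qquad\kappa_e'\mapsto\kappa_e'+\frac{2T_\xi}{q_\xi},\qquad p\mapsto p-(\operatorname{Hess}_{p_*}h)^{-1}\mathbf m,
\]
where $\xi$ is the point $0$ of the $e$-th sphere, or $\xi=p$ if $e=*$. Choose $K$ larger than twice the constants in Lemma~\ref{periods}, and then $n$ large. The map sends the parameter set to itself, so it has a fixed point by Brouwer's theorem. There,
\begin{equation}\label{solved}
b_\xi=q_\xi,\qquad T_\xi=0,\qquad\mc M=0 .
\end{equation}
By evenness and \eqref{relation}, the first two equations hold at all punctures.

\smallskip
{\em The sections $y_j$ vanish.}
On each sphere the charges add up to zero, so \eqref{cons.b} gives $\int\Omega(I\Psi,y_j)=0$. For $j\geq2$, \eqref{cons.T} and \eqref{solved} give $\int\Re\Omega(\mc L_{\beta z}\Psi,y_j)=0$ for all $\beta$. For $j=1$, \eqref{solved} gives $\int\Re\Omega(\dot V,y_1)=0$ for all $\beta$. On the support of $\mc Y$, the section $I\Psi$ is uniformly close to $IU$, and $\mc L_{\beta z}\Psi$ and $\dot V$ are uniformly close to $\mc L_{\beta z}U$. Since $\mc Y$ pairs non-degenerately with $\mc K$, all $y_j$ are zero. Thus $F(\Psi)=0$ on $M$, and $b$ and $T$ are holomorphic.

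\smallskip
{\em The differential $T$ vanishes.}
Use the coordinate $z=z_1$ on $\Pi$, and expand $\zeta^2T=\sum_kt_k\zeta^k$ at each of the three boundary circles. As $\delta$ preserves $T$, this function is invariant under the gluing map of the circle. Hence $|t_{-k}|r^{-k}=|t_k|r^k$, where $r=O(\ep)$ is the radius. By \eqref{solved}, $t_0=0$ on all three circles. Since $T$ is even, $t_1=0$ on the circle about $0$, and the circles about $\pm p$ contribute equally to $\sum\Res(zT)$. This sum is zero because $T=O(z^{-4})$ at infinity. So $t_1=t_{-1}=0$ on all three circles.

Now $T$ is the sum of its three principal parts $T^{(\xi)}=\sum_{k\leq-2}t_k\zeta^{k-2}$. Let $n_\xi^2$ be the mean of $|\zeta^2T^{(\xi)}|^2$ over the circle about $\xi$. Then $|T^{(\xi)}|\leq Cn_\xi$ on the other two circles. By the symmetry of the coefficients, $n_\xi^2$ is also the mean of $|\zeta^2(T-T^{(\xi)})|^2$. Hence $n_\xi\leq C\ep^2\sum_{\xi'}n_{\xi'}$ for each $\xi$, which forces $T=0$.

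\smallskip
{\em The section $\psi$ has no zeros.}
The holomorphic form $b\,dz$ on $M$ is non-zero, as $b_\xi\neq0$. On $\Pi$ it is invariant under $z\mapsto-z$, so it vanishes at the point $z=\infty$ of both copies of $\Pi$. In genus two there are no further zeros. Since $b=\chi\cdot\psi$, neither $\psi$ nor $\chi$ vanishes anywhere else. At $z=\infty$ the section $\Psi_1$ is close to $U$, both of whose components are non-zero.

\smallskip
By Proposition~\ref{EL}, $\psi$ defines a critical point for the bounding spin structure $\lambda$. Its energy is $\pi+4\sum_j\int_{S_j}P(\Psi)=4\pi n(1+o(1))$, since $\|\Psi-U\|_4\to0$. An orientation-preserving diffeomorphism carries $\lambda$ to $\sigma$.\qed

\section{Critical points in higher genus}
\begin{theorem}\label{main}
Let $(M_\gamma,\sigma)$ be a spin surface with $\gamma\geq1$. If $\gamma=2$, assume that $\sigma$ is bounding. Then $\mc E$ has a sequence of critical points $(g_k,\varphi_k)$ such that no $g_k$ is flat and $\mc E(g_k,\varphi_k)\to\infty$.
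\end{theorem}
\begin{proof}
For $\gamma=1$ this is Theorem~\ref{torus}. For $\gamma\geq2$ no metric is flat, by Gau{\ss}--Bonnet, and the case $\gamma=2$ is Theorem~\ref{genus2}. The equations of Proposition~\ref{EL} are local. Hence critical points pull back to critical points under a finite covering, and the energy is multiplied by the degree. For $\gamma\geq3$ the result follows from Lemma~\ref{cover} and the transitivity of the diffeomorphism group on each type of spin structure.
\end{proof}

\begin{remark}
\phantom{a}\hfill
\begin{enumerate}[(i)]
\item Gluing spheres always produces a bounding spin structure, and coverings raise the genus. This is why the non-bounding structures on $M_2$ are missing. We do not know whether they admit any critical point.
\item The paper \cite{aww2} also asks whether the infimum of $\mc E$ is attained for non-bounding spin structures when $\gamma\geq6$ and $\gamma\not\equiv1\bmod4$. The answer is yes, and it follows from a result of Bastianelli and Pirola. For every $\gamma\geq6$ they find a Riemann surface of genus $\gamma$ with a base point free square root $\lambda$ of the canonical bundle such that $\dim H^0(\lambda)=3$ \cite[Theorem 1.2 and Corollary 4.5]{bp}. This spin structure is non-bounding, and two general holomorphic sections form a nowhere vanishing $\psi$, which is a minimiser by \eqref{energy}. Combined with \cite[Theorem 3.19]{aww2}, this shows that for $\gamma\geq1$ the infimum is attained exactly when $\sigma$ is bounding and $\gamma\geq3$, or $\sigma$ is non-bounding and $\gamma=1$ or $\gamma\geq5$.
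\end{enumerate}
\end{remark}

\end{document}
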